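\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\nz}{\mathbb{N}}
\newcommand{\rz}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of the Scott correction]{Heavy Atoms in the
  Brown-Ravenhall Model: A Short Proof of the Scott Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Frank, Siedentop, and Warzel
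  on the Scott correction for Brown-Ravenhall atoms. It covers every
  coupling constant up to and including the critical one and yields
  the same uniform remainder $O(Z^{47/24})$. We compare the
  relativistic with the non-relativistic atom by placing each in the
  mean field of the other, and find that their energies differ by the
  hydrogenic spectral shift up to an error $O(Z^{17/9})$. This
  comparison needs neither Thomas-Fermi theory nor semiclassical
  analysis. Of the non-relativistic Scott correction only the
  statement is used.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main result}

Lieb and Simon \cite{LS} proved that Thomas-Fermi theory gives the
leading term, of order $Z^{7/3}$, of the ground state energy of a
neutral non-relativistic atom with nuclear charge $Z$. The next term
is $Z^2/2$. It was predicted by Scott \cite{Scott} and established by
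Hughes \cite{Hughes} and by Siedentop and Weikard
\cite{SW87,SW89,SW91}. Fefferman and Seco \cite{FS} went on to find
the term of order $Z^{5/3}$.

Scott's term comes from the innermost electrons. Their speed is of
order $Z$, so this term feels relativistic effects unless $Z$ is small
compared with the velocity of light $c$. For the Chandrasekhar model
it was computed by Solovej, S\o rensen, and Spitzer \cite{SSS} and by
Frank, Siedentop, and Warzel \cite{FSW08}. For the model of Brown and
Ravenhall \cite{BR}, Cassanas and Siedentop \cite{CS} obtained the
leading term, and Frank, Siedentop, and Warzel \cite{FSW} obtained the
Scott correction. Later results in the Furry picture \cite{HS} and in
Dirac-Fock theory \cite{FLT} build on that work; see \cite{FMS} for a
survey.

As far as we know, the proof in \cite{FSW} is the only one available
for the Brown-Ravenhall model, although Frank \cite{Frank} has found
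an inequality which simplifies some of its one-particle estimates.
That proof reopens the non-relativistic one, with its Thomas-Fermi
potential and semiclassical trial states, and it requires a detailed
study of the critical hydrogenic operator. We show that one can do
without the first and with very little of the second.

\subsection{The two atomic energies}\label{sec:model}

We work in atomic units with $Z\in\nz$, and write $r=|\bx|$,
$\bp=-\mathrm{i}\nabla$, $p=|\bp|$, and $\gH=L^2(\rz^3,\cz^2)$. Let
$\boldsymbol\alpha,\beta$ be the Dirac matrices in the standard
representation, $\boldsymbol\sigma$ the Pauli matrices, and
$\gH^B\subset L^2(\rz^3,\cz^4)$ the positive spectral subspace of
$c\,\boldsymbol\alpha\cdot\bp+c^2\beta$. The Brown-Ravenhall energy
$E^B_c(Z)$ is the infimum of the expectation of
\[
  \sum_{i=1}^Z\Big(c\,\boldsymbol\alpha_i\cdot\bp_i+c^2\beta_i-c^2
  -\frac Z{|\bx_i|}\Big)+\sum_{i<i'}\frac1{|\bx_i-\bx_{i'}|}
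\]
over normalized Schwartz functions in $\bigwedge^Z\gH^B$. By Evans,
Perry, and Siedentop \cite{EPS} it is finite exactly when
\[
  \kappa:=\frac Zc\leq\kappa^B:=\frac2{2/\pi+\pi/2}=0.906\ldots
\]
The Schr\"odinger energy $E^S(Z)$ is defined in the same way on
$\bigwedge^Z\gH$, with kinetic energy $p^2/2$.

If lengths are measured in units of $Z^{-1}$ and energies in units of
$Z^2$, both models belong to one family. For $0\leq\kappa\leq\kappa^B$
put
\[
  E:=\sqrt{1+\kappa^2p^2},\qquad T_\kappa:=\frac{p^2}{1+E},\qquad
  \phi_\nu:=\sqrt{\frac{E+(-1)^\nu}{2E}}\quad(\nu=0,1).
\]
With the helicity $\Theta:=\boldsymbol\sigma\cdot\bp/p$ let
$\Phi_0:=\phi_0$, $\Phi_1:=\phi_1\Theta$, and
$\Phi\psi:=(\Phi_0\psi,\Phi_1\psi)$. Since $\Phi_0^2+\Phi_1^2=1$, the
map $\Phi:\gH\to L^2(\rz^3,\cz^4)$ is an isometry. We suppress its
dependence on $\kappa$. For $\kappa>0$ its range is the positive
spectral subspace of
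$\kappa^{-1}\boldsymbol\alpha\cdot\bp+\kappa^{-2}\beta$, and there
this operator acts as $T_\kappa+\kappa^{-2}$. For a potential $V$ we
set
\[
  H_\kappa[V]:=T_\kappa-\Phi^*V\Phi,\qquad h_\kappa:=H_\kappa[1/r].
\]
In particular, $H_0[V]=p^2/2-V$. Let $e_\kappa(Z)$ be the infimum of
\begin{equation}\label{eq:form}
  \Big\langle\psi,\sum_{i=1}^Z(h_\kappa)_i\,\psi\Big\rangle
  +\frac1Z\Big\langle\Phi^{\otimes Z}\psi,
  \sum_{i<i'}\frac1{|\bx_i-\bx_{i'}|}\,\Phi^{\otimes Z}\psi\Big\rangle
\end{equation}
over normalized $\psi\in\bigwedge^Z\gH$ of Sobolev class $H^1$. This
form is continuous in the $H^1$-norm, and $\Phi$ and $\Phi^*$ preserve
the Schwartz class, because
$\Phi_1=\kappa\,\boldsymbol\sigma\cdot\bp/\sqrt{2E(E+1)}$. Hence, by
scaling,
\begin{equation}\label{eq:scaling}
  E^B_c(Z)=Z^2e_{Z/c}(Z),\qquad E^S(Z)=Z^2e_0(Z).
\end{equation}

\subsection{Main result}

The Thomas-Fermi energy is
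\[
  E_\TF(Z):=\inf_{\rho\geq0}\Big\{\int\Big(\tfrac3{10}(3\pi^2)^{2/3}\rho^{5/3}
  -\frac Zr\rho\Big)\rd\bx
  +\frac12\iint\frac{\rho(\bx)\rho(\by)}{|\bx-\by|}\,\rd\bx\,\rd\by\Big\}.
\]
For $j\in\nz_0+\frac12$ let $\gH_j\subset\gH$ be the subspace of total
angular momentum $j$ and $\tr_j$ the trace over it. With
$X_-:=\max\{-X,0\}$, the spectral shift is
\begin{equation}\label{eq:s}
  s(\kappa):=\sum_j\big(\tr_j(h_\kappa)_--\tr_j(h_0)_-\big).
\end{equation}
We shall see that the series converges absolutely. The hydrogenic
operators $B_\kappa$ and $S_\kappa$ of \cite{FSW} are unitarily
equivalent to $\kappa^2h_\kappa$ and $\kappa^2h_0$. Thus \eqref{eq:s}
is the function $\kappa^{-2}\tr[(B_\kappa)_--(S_\kappa)_-]$ of that
paper, where the trace is likewise summed over $j$.

\begin{theorem}[\textbf{Scott correction} \cite{FSW}]\label{thm:main}
  There is a constant $C$ such that for all $Z\geq1$ and all
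  $c\geq Z/\kappa^B$
  \[
    \Big|E^B_c(Z)-E_\TF(Z)-\big(\tfrac12-s(Z/c)\big)Z^2\Big|\leq CZ^{47/24}.
  \]
\end{theorem}

The limit $c\to\infty$ of this statement is the theorem of Siedentop
and Weikard \cite{SW87,SW89,SW91},
\begin{equation}\label{eq:SW}
  \big|E^S(Z)-E_\TF(Z)-\tfrac12Z^2\big|\leq CZ^{47/24}.
\end{equation}
As in \cite{FSW}, we take \eqref{eq:SW} as known. Unlike \cite{FSW},
we use nothing from its proof. Since $17/9<47/24$,
Theorem~\ref{thm:main} follows at once from \eqref{eq:SW} and the next
result, whose proof does not involve \eqref{eq:SW}.

\begin{theorem}[\textbf{Comparison of the two atoms}]\label{thm:comp}
  There is a constant $C$ such that for all $Z\geq1$ and all
  $c\geq Z/\kappa^B$
  \[
    \big|E^B_c(Z)-E^S(Z)+s(Z/c)Z^2\big|\leq CZ^{17/9}.
  \]
\end{theorem}

If \eqref{eq:SW} is replaced by the expansion of Fefferman and Seco,
the remainder in Theorem~\ref{thm:main} improves to $CZ^{17/9}$.

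\subsection{Outline of the paper}

Three ideas are taken from \cite{FSW08,FSW}: to subtract the
Schr\"odinger energy, to treat low angular momenta as unscreened, and
to show that channel $j$ contributes $O(j^{-2})$ to the spectral
shift. We carry them out differently.

In Section~\ref{sec:hyd} we bound $h_\kappa$ from below by a
non-relativistic hydrogen operator, for all $\kappa\leq\kappa^B$ at
once and with room for an additional singular potential. This single
estimate replaces both the eigenvalue bounds and the Sobolev
inequality of \cite{FSW}.

In Section~\ref{sec:shift} we show that screening hardly changes the
spectral shift. For high angular momenta the eigenvalue equation and
Hardy's inequality give a \emph{two-sided} bound, where \cite{FSW} has
an upper bound.

In Section~\ref{sec:proof} we show that $e_\kappa(Z)$ is, up to a
small error, a supremum over mean fields of sums of one-particle
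eigenvalues. Because the estimate of Section~\ref{sec:shift} is
two-sided and uniform in the field, we can compare the two suprema
without knowing the optimal fields. This is why no Thomas-Fermi
density and no semiclassical trial state appears.

The proof of Theorem~\ref{thm:comp} quotes Lieb's variational
principle \cite{Lieb} and the partial wave formula recalled in
Appendix~\ref{app}. Otherwise it uses only textbook facts. Further
borrowed ideas are credited where they occur.

\section{The hydrogenic operator}\label{sec:hyd}

From now on $0\leq\kappa\leq\kappa^B$, and $C$ denotes constants
independent of $\kappa$, $Z$, and $j$. We begin with some elementary
facts. The function $T_\kappa$ decreases in $\kappa$, and
\begin{equation}\label{eq:T}
  \tfrac12p^2=T_\kappa+\tfrac12\kappa^2T_\kappa^2,\qquad
  T_\kappa\geq p/\kappa-\kappa^{-2}\quad(\kappa>0).
\end{equation}
The space $\gH_j$ contains the orbital angular momenta
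$l=j\pm\frac12$, so Hardy's inequality $(l+\frac12)^2r^{-2}\leq p^2$
gives
\begin{equation}\label{eq:hardyj}
  \|r^{-1}\psi\|\leq j^{-1}\|p\psi\|,\qquad\psi\in\gH_j\cap H^1.
\end{equation}
In particular $r^{-2}\leq4p^2$ on $\gH$, and by operator monotonicity
\begin{equation}\label{eq:hardy}
  r^{-t}\leq(2p)^t,\qquad0<t\leq2.
\end{equation}
The operators $\Phi_\nu$ commute with $p$ and with rotations. Therefore
$\Phi$ maps $\gH_j$ into $\gH_j\oplus\gH_j$, and \eqref{eq:hardyj} and
\eqref{eq:hardy} also hold with $r^{-1}\Phi\psi$ and
$\Phi^*r^{-t}\Phi$ on their left sides. Finally, for $a,b>0$ the
negative eigenvalues of $ap^2-b/r$ in $\gH_j$ are
\begin{equation}\label{eq:balmer}
  -\frac{b^2}{4a(n+l)^2},\qquad n\in\nz,\quad l=j\pm\tfrac12,
  \quad\text{each with multiplicity }2j+1.
\end{equation}

\subsection{Counting eigenvalues}

Let
\[
  u(r):=\min\{r^{-1},r^{-1/2}\}.
\]
All potentials below are radial and satisfy $0\leq V\leq1/r+u$. The
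operators $H_\kappa[V]$ are defined as Friedrichs extensions from the
Schwartz space. They are reduced by the spaces $\gH_j$, and $H^1$ is a
form core. We write $N_j(\tau,H)$ for the dimension of the spectral
subspace of $H$ in $\gH_j$ belonging to $(-\infty,-\tau)$, and
$\lambda_1(H)\leq\lambda_2(H)\leq\dots$ for the min-max values of $H$
in $\gH$.

\begin{theorem}[\textbf{Hydrogenic eigenvalue bound}]\label{thm:count}
  The operator $H_\kappa[1/r+u]$ is bounded from below. For all $j$
  and $\tau>0$ one has
  \[
    N_j(\tau,H_\kappa[1/r+u])\leq Cj\tau^{-1/2},
  \]
  and the left side vanishes if $j>C\tau^{-1/2}$.
\end{theorem}

The same bounds then hold for all $0\leq V\leq1/r+u$. We record two
consequences. First, summing over $j$ we find at most $C\tau^{-3/2}$
eigenvalues below $-\tau$. Since also $H_\kappa[V]\leq p^2/2$,
\begin{equation}\label{eq:lambda}
  -Ck^{-2/3}\leq\lambda_k(H_\kappa[V])\leq0,\qquad k\in\nz.
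\end{equation}
Second, $\tr_j(h_\kappa)_-$ is finite, and for $\omega>0$
\begin{equation}\label{eq:low}
  \tr_j(h_\kappa)_--\tr_j(h_\kappa+\omega)_-
  =\int_0^\omega N_j(\tau,h_\kappa)\,\rd\tau\leq Cj\sqrt\omega.
\end{equation}

The critical coupling constant matters only for high momenta, which we
treat in the following lemma.

\begin{lemma}[\textbf{High momenta}]\label{lem:high}
  There is an $M\geq1$, independent of $\kappa$, such that
  \[
    \langle\psi,h_\kappa\psi\rangle\geq3\,\langle\Phi\psi,r^{-1/2}\Phi\psi\rangle
  \]
  for all $\psi\in H^1$ whose Fourier transform vanishes for $p<M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
  Split $\psi\in H^1$ as $\psi_<+\psi_>$ according to $p<M$ and
  $p\geq M$, and put $F:=\Phi\psi_<$ and $G:=\Phi\psi_>$. The kinetic
  energy has no cross term. For the potentials we use the pointwise
  bounds
  \[
    2r^{-1}|F||G|\leq r^{-3/2}|F|^2+r^{-1/2}|G|^2,\qquad
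    u\,|F+G|^2\leq2r^{-1}|F|^2+2r^{-1/2}|G|^2.
  \]
  By Lemma~\ref{lem:high}, $\langle\psi_>,h_\kappa\psi_>\rangle$
  absorbs the terms containing $|G|^2$, and so
  \[
    \langle\psi,H_\kappa[1/r+u]\psi\rangle
    \geq\langle F,(T_\kappa-3r^{-1}-r^{-3/2})F\rangle.
  \]
  Let $a:=(4+2M)^{-1}$ and $b:=3+1/a$. For $p<M$ we have
  $T_\kappa\geq2ap^2$. Moreover,
  $r^{-3/2}\leq\frac a4r^{-2}+\frac1ar^{-1}\leq ap^2+\frac1ar^{-1}$.
  Therefore
  \[
    \langle\psi,H_\kappa[1/r+u]\psi\rangle\geq\langle F,(ap^2-b/r)F\rangle.
  \]
  The map $\psi\mapsto F$ is a linear contraction which sends $\gH_j$
  into $\gH_j\oplus\gH_j$. Hence $H_\kappa[1/r+u]$ is bounded from
  below, and the variational principle gives
  $N_j(\tau,H_\kappa[1/r+u])\leq2N_j(\tau,ap^2-b/r)$. The assertion
  now follows from \eqref{eq:balmer}.
\end{proof}

\subsection{The estimate for high momenta}

Lemma~\ref{lem:high} is a variant of the Hardy inequality with
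remainder of Solovej, S\o rensen, and Spitzer \cite{SSS}, which Frank
\cite{Frank} extended to the Brown-Ravenhall operator. In the proof
below, \eqref{eq:tix} is a form of a bound of Tix \cite{Tix}, and
\eqref{eq:gsr} is the ground state representation used in \cite{FSW}.
The restriction to high momenta allows us to finish by the triangle
inequality.

\begin{proof}[Proof of Lemma~\ref{lem:high}]
  \emph{Step 1: Removing the mass.} Consider the isometry
  $\Phi_\infty\psi:=2^{-1/2}(\psi,\Theta\psi)$ and the critical
  massless form
  \[
    \gm[\psi]:=\frac1{\kappa^B}\langle\psi,p\psi\rangle
    -\langle\Phi_\infty\psi,r^{-1}\Phi_\infty\psi\rangle.
  \]
  We claim that for all $\psi\in H^1$
  \begin{equation}\label{eq:tix}
    \langle\psi,h_\kappa\psi\rangle\geq\gm[\psi]-18\|\psi\|^2.
  \end{equation}
  If $\kappa\leq\frac14$, then $T_\kappa\geq T_{1/4}\geq4p-16$, so
  $h_\kappa\geq2p-16$ by \eqref{eq:hardy}. This suffices, as
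  $1/\kappa^B<2$. If $\kappa\geq\frac14$, then
  $|\phi_\nu^2-\frac12|=1/(2E)$ implies
  $\sum_\nu|\phi_\nu-2^{-1/2}|^2\leq E^{-2}\leq16p^{-2}$. By Hardy's
  inequality, $\|r^{-1}(\Phi-\Phi_\infty)\psi\|\leq8\|\psi\|$, and
  hence
  \begin{multline*}
    \langle\Phi\psi,r^{-1}\Phi\psi\rangle
    -\langle\Phi_\infty\psi,r^{-1}\Phi_\infty\psi\rangle\\
    =\operatorname{Re}\langle(\Phi+\Phi_\infty)\psi,r^{-1}(\Phi-\Phi_\infty)\psi\rangle
    \leq16\|\psi\|^2.
  \end{multline*}
  Together with $T_\kappa\geq T_{\kappa^B}\geq p/\kappa^B-2$ this
  proves \eqref{eq:tix}.

  \emph{Step 2: The massless form.} We show that there is a $c_0>0$
  such that, for any $M>0$,
  \begin{equation}\label{eq:massless}
    \gm[\psi]\geq c_0M^{1/2}\langle\psi,p^{1/2}\psi\rangle
    \qquad\text{if }\hat\psi=0\text{ for }p<M.
  \end{equation}
  Both sides are diagonal in the partial wave decomposition, so we may
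  assume $\hat\psi(\bp)=p^{-1}f(p)\Omega_{j,l,m}(\bp/p)$. Put
  $g(p):=p|f(p)|$ and $g_t(p):=g(p/t)$, and let $\|\cdot\|_*$ be the
  norm of $L^2(\rz_+,\rd p/p)$. By Appendix~\ref{app} there is a
  function $K>0$ with $\int_0^\infty K(t)\,\rd t/t=1/\kappa^B$ such
  that
  \begin{equation}\label{eq:gsr}
  \begin{split}
    \gm[\psi]&\geq\frac{\|g\|_*^2}{\kappa^B}
    -\int_0^\infty\!\!\int_0^\infty K(p/q)\,g(p)g(q)\,\frac{\rd p}p\frac{\rd q}q\\
    &=\frac12\int_0^\infty K(t)\,\|g-g_t\|_*^2\,\frac{\rd t}t.
  \end{split}
  \end{equation}
  For $t>1$ both $g$ and $g_t$ vanish on $(0,M)$, and
  $\|p^{-1/4}g_t\|_*=t^{-1/4}\|p^{-1/4}g\|_*$. Thus
  \[
    (1-t^{-1/4})\|p^{-1/4}g\|_*\leq\|p^{-1/4}(g-g_t)\|_*\leq M^{-1/4}\|g-g_t\|_*.
  \]
  Since $\|p^{-1/4}g\|_*^2=\langle\psi,p^{1/2}\psi\rangle$, this gives
  \eqref{eq:massless} with
  $c_0=\frac12\int_1^\infty K(t)(1-t^{-1/4})^2\,\rd t/t$.

  For $M\geq1$ the two steps yield
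  $\langle\psi,h_\kappa\psi\rangle\geq(c_0M^{1/2}-18)\langle\psi,p^{1/2}\psi\rangle$.
  By \eqref{eq:hardy} it remains to choose $M$ with
  $c_0M^{1/2}-18\geq3\sqrt2$.
\end{proof}

\section{The spectral shift in a screened field}\label{sec:shift}

For a radial screening potential $W$ with $0\leq W\leq1/r$ let
\[
  \Sigma_\kappa(W):=\sum_{k=1}^Z\lambda_k\big(H_\kappa[1/r-W]\big)
\]
be the ground state energy of $Z$ non-interacting electrons.

\begin{theorem}[\textbf{Screened spectral shift}]\label{thm:shift}
  For every $A>0$ there is a constant $C_A$ such that for all
  $\kappa$, all $Z$, and all radial $W$ with
  $0\leq W\leq\min\{1/r,AZ^{-2/3}\}$
  \[
    \big|\Sigma_\kappa(W)-\Sigma_0(W)+s(\kappa)\big|\leq C_AZ^{-1/9}.
  \]
\end{theorem}

We deduce this from a bound in a single channel. For radial $V$ with
$0\leq V\leq1/r$ and for $\mu\geq0$ put
\[
  \delta_j(V,\mu):=\tr_j(H_\kappa[V]+\mu)_--\tr_j(H_0[V]+\mu)_-.
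\]
Both traces are finite by Theorem~\ref{thm:count}, and
$s(\kappa)=\sum_j\delta_j(1/r,0)$.

\begin{proposition}[\textbf{High angular momenta}]\label{prop:channel}
  If $j\geq\frac32$, then $|\delta_j(V,\mu)|\leq32\kappa^2j^{-2}$.
\end{proposition}

In particular, the series \eqref{eq:s} converges absolutely. Up to the
constant, the upper bound on $\delta_j$ is \cite[Theorem 3.1]{FSW},
whose proof also uses \eqref{eq:T} and \eqref{eq:hardyj}, along with
Daubechies' inequality. Passing to the square of the kinetic energy is
in the spirit of the use of the Birman-Koplienko-Solomyak inequality
by Lieb, Siedentop, and Solovej \cite{LSS}.

\begin{proof}[Proof of Proposition~\ref{prop:channel}]
  We may assume that $\kappa>0$ and, by monotone convergence, that
  $\mu>0$. Let $\varepsilon:=\kappa^2/j^2<\frac12$. By
  \eqref{eq:balmer} and $\sum_{n\geq1}(n+l)^{-2}\leq(l+\frac12)^{-1}$,
  \begin{equation}\label{eq:eight}
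    \tr_j(\tfrac14p^2-V)_-\leq\tr_j(\tfrac14p^2-1/r)_-\leq2(2j+1)/j\leq8.
  \end{equation}

  \emph{Upper bound.} On $\gH_j$ we have
  $\|\Phi^*V\Phi\psi\|\leq j^{-1}\|p\psi\|$. By \eqref{eq:T} the
  potential is therefore $T_\kappa$-bounded with relative bound
  $\kappa/j<1$, and by the Kato-Rellich theorem the domain of
  $H_\kappa[V]$ in $\gH_j$ is $\gH_j\cap H^1$. If $\psi\in\gH_j$ is an
  eigenfunction with eigenvalue $\lambda<0$, then
  \[
    \|T_\kappa\psi\|\leq\|(T_\kappa-\lambda)\psi\|=\|\Phi^*V\Phi\psi\|
    \leq j^{-1}\|p\psi\|.
  \]
  The identity in \eqref{eq:T} turns this into
  $\langle\psi,T_\kappa\psi\rangle\geq\frac12(1-\varepsilon)\|p\psi\|^2$.
  Let $\gamma$ be the projection onto the eigenfunctions in $\gH_j$
  with $\lambda<-\mu$. It has finite rank, and
  $\tilde\gamma:=\Phi_0\gamma\Phi_0+\Phi_1\gamma\Phi_1$ is an operator
  in $\gH_j$ with $0\leq\tilde\gamma\leq1$. Thus
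  \begin{align*}
    -\tr_j(H_\kappa[V]+\mu)_-
    &\geq\tr\big[(\tfrac12(1-\varepsilon)p^2-V+\mu)\tilde\gamma\big]\\
    &=(1-2\varepsilon)\tr\big[(H_0[V]+\mu)\tilde\gamma\big]
    +2\varepsilon\tr\big[(\tfrac14p^2-V+\mu)\tilde\gamma\big]\\
    &\geq-\tr_j(H_0[V]+\mu)_--16\varepsilon,
  \end{align*}
  that is, $\delta_j(V,\mu)\leq16\varepsilon$.

  \emph{Lower bound.} Now let $\psi\in\gH_j$ be an eigenfunction of
  $H_0[V]$ with negative eigenvalue. Then $\psi\in H^2$ and, as
  before, $\frac12\|p^2\psi\|\leq\|V\psi\|\leq j^{-1}\|p\psi\|$. Using
  $V\geq0$ and $0\leq1-\phi_0\leq\phi_1^2\leq\kappa^2p^2/4$ we find
  \begin{align*}
    \langle\Phi\psi,V\Phi\psi\rangle\geq\langle\phi_0\psi,V\phi_0\psi\rangle
    &\geq\langle\psi,V\psi\rangle-2\|V\psi\|\,\|(1-\phi_0)\psi\|\\
    &\geq\langle\psi,V\psi\rangle-\varepsilon\|p\psi\|^2.
  \end{align*}
  Let $\gamma$ be the projection onto those eigenfunctions of $H_0[V]$
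  in $\gH_j$ whose eigenvalues lie below $-\mu$. Since
  $T_\kappa\leq p^2/2$,
  \[
    -\tr_j(H_\kappa[V]+\mu)_-\leq\tr\big[(H_\kappa[V]+\mu)\gamma\big]
    \leq-\tr_j(H_0[V]+\mu)_-+\varepsilon\tr[p^2\gamma].
  \]
  Finally,
  $\frac14\tr[p^2\gamma]=\tr[H_0[V]\gamma]-\tr[(\frac14p^2-V)\gamma]\leq8$
  by \eqref{eq:eight}. Hence $\delta_j(V,\mu)\geq-32\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
  Let $V:=1/r-W$ and $\omega:=AZ^{-2/3}$. We may assume that $A$
  exceeds the constant in \eqref{eq:lambda}, so that
  $-\omega\leq\lambda_Z\leq0$ for $H_\kappa[V]$. For $\mu>0$,
  \[
    -\tr(H_\kappa[V]+\mu)_-=\sum_{k\geq1}\min\{\lambda_k+\mu,0\}
    \leq\Sigma_\kappa(W)+\mu Z.
  \]
  Equality holds at $\mu=-\lambda_Z$, or in the limit $\mu\to0$ if
  $\lambda_Z=0$. Consequently
  \[
    \Sigma_\kappa(W)=\sup_{0<\mu\leq\omega}\big\{-\tr(H_\kappa[V]+\mu)_--\mu Z\big\},
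  \]
  and this includes the case $\kappa=0$. Therefore
  \[
    \big|\Sigma_\kappa(W)-\Sigma_0(W)+s(\kappa)\big|
    \leq\sup_{0<\mu\leq\omega}\sum_j\big|\delta_j(V,\mu)-\delta_j(1/r,0)\big|.
  \]
  We have $h_\kappa\leq H_\kappa[V]+\mu\leq h_\kappa+2\omega$, and the
  same for $\kappa=0$. By \eqref{eq:low} the $j$-th term of the sum is
  thus at most $Cj\sqrt\omega$. For $j\geq\frac32$ it is also at most
  $64j^{-2}$, by Proposition~\ref{prop:channel}. We use the first
  bound for $j\leq Z^{1/9}$ and the second for $j>Z^{1/9}$. The sum is
  then at most $CZ^{2/9}\sqrt\omega+CZ^{-1/9}\leq C_AZ^{-1/9}$.
\end{proof}

\section{Proof of the Scott correction}\label{sec:proof}

It is well known that the reduced Hartree-Fock functional is accurate
to the order of the Scott correction; see the discussion in
\cite{FLT}. We use it with a bounded interaction and in its dual form.
Let $R:=Z^{1/6}\geq1$ and
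\[
  w(\bx):=\frac{1-e^{-|\bx|/R}}{|\bx|},\qquad
  D_w(\rho):=\frac1{2Z}\iint\rho(\bx)\,w(\bx-\by)\,\rho(\by)\,\rd\bx\,\rd\by.
\]
The function $w$ is continuous, with $0\leq w\leq\min\{1/r,1/R\}$ and
$w(0)=1/R$. Its Fourier transform is a positive multiple of
$p^{-2}-(p^2+R^{-2})^{-1}>0$, so $D_w\geq0$ on finite signed measures.

By a \emph{density} we mean a radial function $\rho\geq0$ with
$\int\rho=Z$. Its mean field is $W_\rho:=Z^{-1}w*\rho$. By Newton's
theorem the average of $w(\bx-\by)$ over the directions of $\by$ is at
most $\min\{1/|\bx|,1/|\by|,1\}$. Since $\min\{1/r,1\}\leq u$,
\begin{equation}\label{eq:W}
  0\leq W_\rho\leq\min\Big\{\frac1r,\ \frac1Z\int u\rho\Big\}.
\end{equation}
The next two propositions show that $e_\kappa(Z)$ is almost the
supremum over all densities of
\[
  \cF_\kappa(\rho):=\Sigma_\kappa(W_\rho)-D_w(\rho).
\]

\subsection{Lower bound on the energy}

The following is Onsager's argument \cite{Onsager}, with a Yukawa
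regularization as in \cite{CLY}.

\begin{proposition}\label{prop:lower}
  For every density $\rho$ one has
  $e_\kappa(Z)\geq\cF_\kappa(\rho)-\frac12Z^{-1/6}$.
\end{proposition}

\begin{proof}
  Expanding $D_w(\sum_i\delta_{\bx_i}-\rho)\geq0$ gives
  \[
    \frac1Z\sum_{i<i'}\frac1{|\bx_i-\bx_{i'}|}
    \geq\frac1Z\sum_{i<i'}w(\bx_i-\bx_{i'})
    \geq\sum_{i=1}^ZW_\rho(\bx_i)-D_w(\rho)-\frac1{2R}.
  \]
  Insert this into \eqref{eq:form}. On antisymmetric functions the
  resulting operator $\sum_iH_\kappa[1/r-W_\rho]_i$ is bounded from
  below by $\Sigma_\kappa(W_\rho)$.
\end{proof}

\subsection{Upper bound on the energy}

\begin{proposition}\label{prop:upper}
  For every $\kappa$ and $Z$ there is a density $\rho$ such that
  \[
    W_\rho\leq CZ^{-2/3}\qquad\text{and}\qquad
    e_\kappa(Z)\leq\cF_\kappa(\rho)+CZ^{-1/6}.
  \]
\end{proposition}

\begin{proof}
  Let $\cD$ be the convex set of operators $\gamma$ in $\gH$ which
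  commute with rotations and satisfy $0\leq\gamma\leq1$,
  $\tr\gamma=Z$, and $\tr[p^2\gamma]<\infty$. For
  $\gamma=\sum_kn_k|\psi_k\rangle\langle\psi_k|\in\cD$ the function
  $\rho_\gamma:=\sum_kn_k|\Phi\psi_k|^2$ is a density. Define
  \[
    \cE(\gamma):=\tr[h_\kappa\gamma]+D_w(\rho_\gamma)
    =\tr\big[H_\kappa[1/r-\tfrac12W_{\rho_\gamma}]\,\gamma\big].
  \]
  This functional is bounded from below on $\cD$. By \eqref{eq:W} we
  have $\cE(\gamma)\leq\frac12\tr[p^2\gamma]$, and dilating $\gamma$
  shows that $\inf\cE\leq0$. We fix $\gamma\in\cD$ with
  $\cE(\gamma)\leq\inf\cE+Z^{-3}$ and put $\rho:=\rho_\gamma$.

  \emph{Step 1: The mean field is small.} We have
  $\tr[h_\kappa\gamma]\leq\cE(\gamma)\leq1$, so \eqref{eq:lambda}
  gives
  \begin{equation}\label{eq:apriori}
    \int u\rho=\tr[h_\kappa\gamma]-\tr\big[H_\kappa[1/r+u]\,\gamma\big]
    \leq1+C\sum_{k=1}^Zk^{-2/3}\leq CZ^{1/3}.
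  \end{equation}
  By \eqref{eq:W} this implies $W_\rho\leq CZ^{-2/3}$.

  \emph{Step 2: Passing to the dual functional.} We show that $\gamma$
  almost minimizes the linearization of $\cE$, by a computation
  familiar from convex optimization \cite{FW}. Let
  $H:=H_\kappa[1/r-W_\rho]$. For $\gamma'\in\cD$ and $0<t\leq1$,
  \[
    -Z^{-3}\leq\cE\big(\gamma+t(\gamma'-\gamma)\big)-\cE(\gamma)
    =t\tr[H(\gamma'-\gamma)]+t^2D_w(\rho_{\gamma'}-\rho).
  \]
  Since $0\leq w\leq1$, we have
  $D_w(\rho_{\gamma'}-\rho)\leq D_w(\rho_{\gamma'})+D_w(\rho)\leq Z$.
  The choice $t=Z^{-2}$ yields $\tr[H\gamma]\leq\tr[H\gamma']+2/Z$.
  Now $\Sigma_\kappa(W_\rho)$ is the infimum of $\tr[HP]$ over
  projections $P$ of rank $Z$ with range in $H^1$. Averaging such a
  $P$ over rotations produces a $\gamma'\in\cD$ with
  $\tr[H\gamma']=\tr[HP]$. Hence
  \begin{equation}\label{eq:dual}
    \cE(\gamma)=\tr[H\gamma]-D_w(\rho)\leq\cF_\kappa(\rho)+2/Z.
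  \end{equation}

  \emph{Step 3: Restoring the Coulomb interaction.} Lieb's variational
  principle \cite{Lieb} (see also \cite{Bach}) states that, if the
  pair interaction is a non-negative operator, the ground state energy
  of $Z$ fermions is at most the Hartree-Fock energy of any $\gamma$
  with $0\leq\gamma\leq1$, $\tr\gamma=Z$, and finite kinetic energy.
  We apply it to \eqref{eq:form}. The exchange term is the Coulomb
  exchange energy of $\Phi\gamma\Phi^*$, which is non-positive.
  Dropping it, we obtain
  \[
    e_\kappa(Z)\leq\cE(\gamma)+\frac1{2Z}\iint\rho(\bx)\,
    \frac{e^{-|\bx-\by|/R}}{|\bx-\by|}\,\rho(\by)\,\rd\bx\,\rd\by.
  \]
  As $\rho$ is radial, the kernel may be replaced by its average over
  the spheres $|\bx|=r$ and $|\by|=r'$. This average is
  \[
    \frac1{2rr'}\int_{|r-r'|}^{r+r'}e^{-t/R}\,\rd t
    \leq\frac{\min\{R,2r,2r'\}}{2rr'}
    \leq R\,\frac{\min\{1,r,r'\}}{rr'}\leq R\,u(r)u(r'),
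  \]
  because $u(r)=r^{-1}\min\{1,r\}^{1/2}$. By \eqref{eq:apriori},
  \[
    e_\kappa(Z)\leq\cE(\gamma)+\frac R{2Z}\Big(\int u\rho\Big)^2
    \leq\cE(\gamma)+CZ^{-1/6}.
  \]
  Together with \eqref{eq:dual} this proves the proposition.
\end{proof}

\subsection{Comparing the two atoms}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
  Let $\kappa=Z/c$, and let $\rho^B$ and $\rho^S$ be the densities
  given by Proposition~\ref{prop:upper} for the parameters $\kappa$
  and $0$, respectively. We use each of them in
  Proposition~\ref{prop:lower} for the other parameter. The terms
  $D_w$ cancel, and we get
  \begin{align*}
    e_\kappa(Z)-e_0(Z)&\leq\Sigma_\kappa(W_{\rho^B})-\Sigma_0(W_{\rho^B})+CZ^{-1/6},\\
    e_\kappa(Z)-e_0(Z)&\geq\Sigma_\kappa(W_{\rho^S})-\Sigma_0(W_{\rho^S})-CZ^{-1/6}.
  \end{align*}
  Both mean fields are radial and lie between $0$ and
  $\min\{1/r,CZ^{-2/3}\}$. Theorem~\ref{thm:shift} therefore gives
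  \[
    |e_\kappa(Z)-e_0(Z)+s(\kappa)|\leq CZ^{-1/9}.
  \]
  By \eqref{eq:scaling} this is Theorem~\ref{thm:comp}. Adding
  \eqref{eq:SW} proves Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{The Coulomb potential in partial waves}\label{app}

We recall from \cite{EPS} the facts behind \eqref{eq:gsr}. The
spherical spinors $\Omega_{j,l,m}$, with $j\in\nz_0+\frac12$,
$l=j\pm\frac12$, and $m=-j,\dots,j$, form an orthonormal basis of
$L^2(\mathbb S^2,\cz^2)$. The components of $\Omega_{j,l,m}$ are
spherical harmonics of degree $l$, and multiplication by
$\boldsymbol\sigma\cdot\bp/p$ maps $\Omega_{j,l,m}$ to
$-\Omega_{j,2j-l,m}$.

In momentum space $1/r$ has the kernel $(2\pi^2)^{-1}|\bp-\bq|^{-2}$.
By the expansion $(z-t)^{-1}=\sum_l(2l+1)Q_l(z)P_l(t)$ in Legendre
functions it is diagonal in $(j,l,m)$, and for
$\hat\psi(\bp)=p^{-1}f(p)\Omega_{j,l,m}(\bp/p)$
\[
  \langle\psi,r^{-1}\psi\rangle=\frac1\pi\int_0^\infty\!\!\int_0^\infty
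  \overline{f(p)}\,Q_l\big(\tfrac12(\tfrac pq+\tfrac qp)\big)f(q)\,\rd p\,\rd q.
\]
For $\langle\Phi_\infty\psi,r^{-1}\Phi_\infty\psi\rangle$ the same
formula therefore holds with $\frac12(Q_{j-1/2}+Q_{j+1/2})$ in place
of $Q_l$. Heine's integral
\[
  Q_l(z)=\int_0^\infty\big(z+\sqrt{z^2-1}\,\cosh\theta\big)^{-l-1}\,\rd\theta,
  \qquad z>1,
\]
shows that $Q_l(z)$ is positive and decreasing in $l$. Hence, for all
$(j,l,m)$,
\[
  \langle\Phi_\infty\psi,r^{-1}\Phi_\infty\psi\rangle
  \leq\int_0^\infty\!\!\int_0^\infty K(p/q)\,|f(p)|\,|f(q)|\,\rd p\,\rd q,
\]
where $K(t):=\frac1{2\pi}(Q_0+Q_1)\big(\frac12(t+\frac1t)\big)=K(1/t)$.
For $0<t<1$ and $z=\frac12(t+\frac1t)$,
\[
  Q_0(z)=\sum_{n\geq0}\frac{2t^{2n+1}}{2n+1},\qquad
  Q_1(z)=zQ_0(z)-1=\sum_{n\geq1}\frac{4n\,t^{2n}}{4n^2-1}.
\]
The integrals of these series over $(0,1)$ with respect to $\rd t/t$
are $\pi^2/4$ and $1$. Consequently
\[
  \int_0^\infty K(t)\,\frac{\rd t}t=\frac1\pi\Big(\frac{\pi^2}4+1\Big)=\frac1{\kappa^B}.
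\]

\end{document}
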